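\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\VS}{\mathsf{VS}}
\newcommand{\VB}{\mathsf{VB}}
\newcommand{\SVect}{\mathsf{SVec}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\IHom}{\underline{Hom}}

\title{A Short Proof of Duality for Higher Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

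\begin{document}

\begin{abstract}
We give a short and elementary proof of the duality theorem of Ronchi and Zhu:
the $n$-dual of a simplicial vector space is an $n$-groupoid, its canonical
pairing is non-degenerate on homology exactly for $n$-types, and a
finite-dimensional $n$-type is equivalent to its double $n$-dual. All three
statements come from contracting a simplex, together with a horn, to a vertex.
The proof does not invoke the Eilenberg-Zilber theorem, homotopy categories or
model structures. The same contraction also gives the Eilenberg-Zilber theorem
for internal homs, with a natural homotopy.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this article, we give a short proof of the main theorem of Ronchi and Zhu
\cite{RZ} on duals of higher vector spaces.

The cotangent bundle of a Lie groupoid is the dual of its tangent bundle in the
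sense of $\VB$ groupoids \cite{Pradines}. As a first step towards cotangent
bundles of Lie $n$-groupoids, Ronchi and Zhu attach to a simplicial vector
space $\cV$ over a field $\KK$ its \textbf{$n$-dual}
\begin{equation*}
    \cV^{n*}=\IHom(\cV,B^n\KK),
\end{equation*}
and they prove three things about it \cite[Thms.~3.19, 4.13, 4.20]{RZ}. First,
it is an $n$-groupoid. Second, its canonical pairing with $\cV$ is
homologically non-degenerate if and only if $\cV$ is at most an $n$-type.
Third, in this case and in finite dimensions, the canonical map
$\cV\to(\cV^{n*})^{n*}$ is a weak equivalence. Together these make up our
Theorem \ref{thm:main}.

In \cite{RZ}, and in the thesis \cite{Ronchi}, non-degeneracy is deduced from a
comparison between the internal homs of simplicial vector spaces and of chain
complexes. That comparison rests on the Eilenberg-Zilber theorem \cite{EZ}, the
Dold-Kan equivalence, two tensor-hom adjunctions, the descent of all of these
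to homotopy categories, and the Yoneda lemma. The $n$-groupoid property has a
separate proof, by anodyne extensions and \cite[Lemma~2.14]{Pridham}. The
comparison of internal homs also appears, over a commutative ring, in
\cite[Thm.~8.3]{FN}. The shortest derivation of it that we know is Pan's
\cite[Prop.~2.3.2]{Pan}, which tests the comparison map on spheres. It again
takes the Eilenberg-Zilber theorem as input, along with the tensor-hom
adjunction and the Dold-Kan model structures.

Our proof replaces these tools with \textbf{one contraction}. Let $D^m$ be the
complex of chains on $\Delta[m]\otimes\cV$ relative to a horn, and $S^m$ the
complex of chains relative to the boundary. They fit in an exact sequence
\begin{equation*}
    0\to S^{m-1}\to D^m\to S^m\to 0,
\end{equation*}
whose middle term is contractible (Lemma \ref{lem:disk}). The point is that the
normalized $m$-chains of $\cV^{n*}$ are precisely the $n$-cocycles on $D^m$.
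The $n$-groupoid property then holds for degree reasons, and the sequence gives
both isomorphisms in
\begin{equation*}
    H_m(\cV^{n*})\cong H_n(S^m)^*\cong H_{n-m}(\cV)^*,\qquad m\ge 0
\end{equation*}
(Lemmas \ref{lem:dual} and \ref{lem:sphere}). Their composite is the pairing.
Of the shuffle product we use only its formal identities, chiefly the Leibniz
rule, which is needed already to state the theorem. We prove these too. Section
\ref{sec:hom}, which is not needed for Theorem \ref{thm:main}, obtains from the
same contraction the results of \cite{RZ} on internal homs with an arbitrary
target. We do not revisit the explicit formulas for $1$- and $2$-duals in
\cite[\S5]{RZ}, on which the duality theorem does not depend.

The individual techniques are classical. Lemma \ref{lem:disk} is the usual
prism argument. Lemma \ref{lem:sphere} is the case of the Eilenberg-Zilber
theorem in which one factor is a sphere, and a similar induction on dimension
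is part of Lurie's proof of the general theorem \cite[Tag 00RV]{Kerodon}. For a
space $X$, the formula $\pi_m\mathrm{Map}(X,K(A,n))\cong H^{n-m}(X;A)$ is due
to Thom \cite{Thom}. Hopkins and Singer \cite[App.~D]{HS} realize it by the
slant product with the fundamental class of a simplex, which is our formula
\eqref{eq:slant}. Our contribution is to show that, once $\cV^{n*}$ is written
in terms of disks, this small amount of homological algebra proves the whole
duality theorem.

\section{Preliminary: Normalized chains, shuffles and
\texorpdfstring{$n$}{n}-duals}

We work over an arbitrary field $\KK$, and vector spaces may have infinite
dimension. The terminology is that of \cite{RZ}.

\subsection{Simplicial vector spaces}

An $l$-simplex of $\Delta[m]$ is a monotone map $t:[l]\to[m]$, and $E_m$
denotes the identity of $[m]$. The simplex $t$ lies in the boundary
$\partial\Delta[m]$ if it misses some vertex, and in the horn $\Lambda[m,k]$ if
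it misses some vertex other than $k$. In particular $\partial\Delta[0]$ and
$\Lambda[0,0]$ are empty. For a simplicial vector space $\cV$ we write
$t^*:\cV_m\to\cV_l$ for the map induced by $t$. Tensor products are levelwise,
and $\cK\otimes\cV$ means $\KK[\cK]\otimes\cV$ when $\cK$ is a simplicial set.

The \textbf{normalized complex} $N(\cV)$ is the quotient of the complex
$(\cV_\bullet,\ \partial=\sum_i(-1)^id_i)$ by the span of the degenerate
simplices. We write $H_m(\cV)$ for its homology. Only two facts of simplicial
theory are quoted in the proof of Theorem \ref{thm:main}.
\begin{itemize}
    \item \emph{Normalization} \cite[Thm.~III.2.1]{GJ}. The spaces
    $\bigcap_{i<m}\ker d_i\subseteq\cV_m$ form a subcomplex, with differential
    $(-1)^md_m$, which projects isomorphically onto $N(\cV)$.
    \item \emph{Moore's theorem} \cite[Lemma~I.3.4]{GJ}. Every horn in $\cV$
    has a filler.
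\end{itemize}

\begin{definition}\label{def:gpd}
    A simplicial vector space $\cV$ is a \textbf{$\VS$ $n$-groupoid} if horn
    fillers are unique in all dimensions $m>n$, that is, if the subspace
    $\bigcap_{i\ne k}\ker d_i$ of $\cV_m$ is zero for all $m>n$ and
    $0\le k\le m$. It is \textbf{at most an $n$-type} if $H_m(\cV)=0$ for all
    $m>n$. A \textbf{weak equivalence} is a simplicial linear map inducing an
    isomorphism on homology.\footnote{Over a field these are also the homotopy
    equivalences, since complexes of vector spaces split and the Dold-Kan
    correspondence respects homotopies \cite[\S1.4, \S8.4]{Weibel}.}
\end{definition}

\subsection{The shuffle product}

A \textbf{path} in $[p]\times[q]$ is an injective monotone map
$\gamma=(\gamma_1,\gamma_2):[p+q]\to[p]\times[q]$. It goes from $(0,0)$ to
$(p,q)$ in $p$ horizontal and $q$ vertical unit steps. Its \textbf{area}
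$|\gamma|$ is the number of unit squares below it. The \textbf{shuffle product}
\cite{EM} of $u\in\cU_p$ and $v\in\cV_q$ is
\begin{equation*}
    u\times v=\sum_\gamma(-1)^{|\gamma|}\,\gamma_1^*u\otimes\gamma_2^*v
    \ \in(\cU\otimes\cV)_{p+q}.
\end{equation*}
It is natural in $\cU$ and $\cV$. The positions of the horizontal and vertical
steps of $\gamma$ form a shuffle with $|\gamma|$ inversions, so $u\times v$ is
the element written $EZ(u\otimes v)$ in \cite{RZ}. We include the proof of its
standard properties.

\begin{lemma}\label{lem:shuffle}
    The shuffle product descends to normalized complexes. Exchanging the tensor
    factors sends $u\times v$ to $(-1)^{pq}\,v\times u$, and
    \begin{equation}\label{eq:leibniz}
        \partial(u\times v)=\partial u\times v+(-1)^p\,u\times\partial v.
    \end{equation}
\end{lemma}

\begin{proof}
    Suppose $u$ is in the image of $s_a$. If $\gamma$ passes from column $a$ to
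    column $a+1$ between times $i$ and $i+1$, then its term is in the image of
    $s_i$. The same holds for $v$ and rows, which proves the first claim. The
    second holds because the areas of a path and its transpose add up to $pq$.

    For \eqref{eq:leibniz}, note that $d_i$ deletes from $\gamma$ the point
    $\gamma(i)=(a,b)$, where $a+b=i$. If $\gamma$ turns there, the term cancels
    with that of the path through the opposite corner of the unit square, whose
    area differs by one. Otherwise the point is alone in its column or alone in
    its row. In the first case, removing column $a$ lowers the area by $b$ and
    produces each path in $[p-1]\times[q]$ exactly once, so these terms add up
    to $(-1)^a\,d_au\times v$. In the second case, removing row $b$ lowers the
    area by $p-a$, and the terms add up to $(-1)^{p+b}\,u\times d_bv$.
\end{proof}

\subsection{The \texorpdfstring{$n$}{n}-dual and its pairing}

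For a chain complex $A$, let $Z^n(A)$ be the space of \textbf{$n$-cocycles},
the linear forms $f$ on $A_n$ with $f\partial=0$. Its quotient by the
\textbf{coboundaries} $g\partial$, for $g\in A_{n-1}^*$, is identified with
$H_n(A)^*$ by evaluation on cycles.

The Eilenberg-MacLane object $B^n\KK$ has $Z^n(N(\KK[\Delta[l]]))$ as its space
of $l$-simplices. A simplicial linear map $\cU\to B^n\KK$ is the same thing as
its $n$-th level, a cocycle $c\in Z^n(N(\cU))$: the map is recovered as
$u\mapsto(t\mapsto c(t^*u))$. The internal hom is given by
$\IHom(\cV,\cW)_m=\SVect(\Delta[m]\otimes\cV,\cW)$. Thus the definitions of
\cite[\S4]{RZ} read as follows.

\begin{definition}
    The \textbf{$n$-dual} $\cV^{n*}=\IHom(\cV,B^n\KK)$ has levels
    \begin{equation*}
        \cV^{n*}_m=Z^n\big(N(\Delta[m]\otimes\cV)\big),
    \end{equation*}
    and a monotone map $\theta$ acts by
    $(\theta^*f)(t\otimes v)=f(\theta t\otimes v)$. The \textbf{$n$-dual
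    pairing} is the evaluation map $\cV^{n*}\otimes\cV\to B^n\KK$, that is, the
    cocycle
    \begin{equation*}
        \langle f,v\rangle=f(E_n\otimes v),\qquad f\in\cV^{n*}_n,\ v\in\cV_n.
    \end{equation*}
    Its \textbf{left induced map} $\eta:\cV\to(\cV^{n*})^{n*}$ is given by
    $\eta(v)(t\otimes f)=\langle f,t^*v\rangle$.
\end{definition}

The associated \textbf{IM-pairing} $\lambda_\cV$ evaluates this cocycle on
shuffle products. Since $\langle t^*f,v\rangle=f(t\otimes v)$, we have, for
$f\in\cV^{n*}_m$ and $v\in\cV_{n-m}$,
\begin{equation}\label{eq:slant}
    \lambda_\cV(f,v)
    :=\sum_\gamma(-1)^{|\gamma|}\langle\gamma_1^*f,\gamma_2^*v\rangle
    =f(E_m\times v).
\end{equation}
By Lemma \ref{lem:shuffle}, this descends to pairings
$H_m(\cV^{n*})\otimes H_{n-m}(\cV)\to\KK$. The $n$-dual pairing is called
\textbf{homologically non-degenerate} if these are non-degenerate for all
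$m\in\Z$.

\section{Spheres and disks with coefficients}

Fix a simplicial vector space $\cV$. The degenerate part of
$\Delta[m]\otimes\cV$ is spanned by the elements $s_it\otimes s_iv$, so
\begin{equation*}
    N(\Delta[m]\otimes\cV)_l=\bigoplus_{t:[l]\to[m]}
    \Big(\cV_l\Big/\sum_{i:\,t(i)=t(i+1)}s_i\cV_{l-1}\Big).
\end{equation*}
For a simplicial subset $\cK\subseteq\Delta[m]$, the summands with $t\in\cK$
form the subcomplex $N(\cK\otimes\cV)$.

\begin{definition}
    For $0\le k\le m$, the \textbf{sphere} and the \textbf{disk} with
    coefficients in $\cV$ are the complexes
    \begin{equation*}
        S^m=\frac{N(\Delta[m]\otimes\cV)}{N(\partial\Delta[m]\otimes\cV)},
        \qquad
        D^{m,k}=\frac{N(\Delta[m]\otimes\cV)}{N(\Lambda[m,k]\otimes\cV)}.
    \end{equation*}
    We abbreviate $D^m=D^{m,m}$. In particular $S^0=D^0=N(\cV)$.
\end{definition}

The summands of $S^m$ are those where $t$ has image $[m]$, and the summands of
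$D^m$ are those where $t$ has image $[m-1]$ or $[m]$. Hence, for $m\ge1$, the
inclusion $[m-1]\subset[m]$ gives an exact sequence of complexes
\begin{equation}\label{eq:ses}
    0\to S^{m-1}\to D^m\to S^m\to 0,
\end{equation}
which splits in each degree, naturally in $\cV$.

\begin{lemma}\label{lem:disk}
    For $m\ge1$, the disk $D^{m,k}$ vanishes in degrees below $m-1$ and has a
    contraction natural in $\cV$, that is, an operator $h$ of degree one with
    $\partial h+h\partial=\id$.
\end{lemma}

\begin{proof}
    A simplex outside $\Lambda[m,k]$ has at least $m$ vertices, which gives the
    first claim.

    Let $\kappa,\mu:[m]\to[m]$ be the maps $\kappa(x)=k$ and
    $\mu(x)=\max(x,k)$, and let $\alpha$ be either $\id$ or $\kappa$. Since
    $\alpha\le\mu$, the formulas $G(0,x)=\alpha(x)$ and $G(1,x)=\mu(x)$ define
    a monotone map $[1]\times[m]\to[m]$, hence a simplicial map
    $G:\Delta[1]\times\Delta[m]\to\Delta[m]$. By \eqref{eq:leibniz}, the
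    operator $h_\alpha(c)=G_*(E_1\times c)$ on $N(\Delta[m]\otimes\cV)$
    satisfies
    \begin{equation*}
        \partial h_\alpha+h_\alpha\partial=\mu_*-\alpha_*.
    \end{equation*}
    As $G(\varepsilon,x)$ is always $x$ or $k$, a missing vertex other than $k$
    stays missing, so $h_\alpha$ descends to $D^{m,k}$. There $\kappa_*=0$,
    because the vertex $k$ lies in the horn. Take $h=h_\kappa-h_{\id}$.
\end{proof}

\begin{lemma}\label{lem:sphere}
    For all $m\ge0$ and $p\in\Z$, the map $v\mapsto E_m\times v$ induces an
    isomorphism $H_p(\cV)\to H_{p+m}(S^m)$.
\end{lemma}

\begin{proof}
    For $m=0$ the map is the identity. For $m\ge1$, all faces of $E_m$ but the
    last lie in $\Lambda[m,m]$, so in $D^m$ the rule \eqref{eq:leibniz} reads
    \begin{equation*}
        \partial(E_m\times v)
        =(-1)^m\big(E_{m-1}\times v+E_m\times\partial v\big).
    \end{equation*}
    The first term vanishes in $S^m$, so the map is defined on homology. If $v$
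    is a cycle, the same formula says that the connecting homomorphism of
    \eqref{eq:ses} sends $[E_m\times v]$ to $(-1)^m[E_{m-1}\times v]$. This
    homomorphism is bijective by Lemma \ref{lem:disk}, and we conclude by
    induction on $m$.
\end{proof}

\section{Non-degeneracy and reflexivity of \texorpdfstring{$n$}{n}-duals}

An element $f\in\cV^{n*}_m$ satisfies $d_if=0$ exactly when it vanishes on the
summands where $t$ misses the vertex $i$. Therefore, inside $\cV^{n*}_m$,
\begin{equation}\label{eq:kernels}
    \bigcap_{i\ne k}\ker d_i=Z^n(D^{m,k}),
    \qquad
    \bigcap_{i}\ker d_i=Z^n(S^m).
\end{equation}

\begin{lemma}\label{lem:dual}
    For $m\ge0$, evaluation on cycles is an isomorphism
    $H_m(\cV^{n*})\to H_n(S^m)^*$.
\end{lemma}

\begin{proof}
    By normalization and \eqref{eq:kernels}, we have $N(\cV^{n*})_m=Z^n(D^m)$,
    the space of $m$-cycles is $Z^n(S^m)$, and the $m$-boundaries are the
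    restrictions to $S^m\subseteq D^{m+1}$ of the $n$-cocycles on $D^{m+1}$. By
    Lemma \ref{lem:disk}, the cocycles on $D^{m+1}$ are exactly the
    coboundaries. Since every linear form on $S^m_{n-1}$ extends to
    $D^{m+1}_{n-1}$, their restrictions are exactly the coboundaries on $S^m$.
\end{proof}

We can now prove the theorem of Ronchi and Zhu.

\begin{theorem}[Duality for higher vector spaces]\label{thm:main}
    Let $\cV$ be a simplicial vector space and $n\ge0$.
    \begin{enumerate}
        \item The $n$-dual $\cV^{n*}$ is a $\VS$ $n$-groupoid.
        \item For every $m\ge0$, the pairing $\lambda_\cV$ induces an
        isomorphism
        \begin{equation*}
            H_m(\cV^{n*})\to H_{n-m}(\cV)^*.
        \end{equation*}
        The $n$-dual pairing is homologically non-degenerate if and only if
        $\cV$ is at most an $n$-type.
        \item The map $\eta:\cV\to(\cV^{n*})^{n*}$ is a weak equivalence if and
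        only if $\cV$ is at most an $n$-type and each $H_p(\cV)$ is
        finite-dimensional.\footnote{The last condition is automatic in
        \cite{RZ}, where each $\cV_p$ is finite-dimensional.}
    \end{enumerate}
\end{theorem}

\begin{proof}
    (1) Let $m>n$. By Lemma \ref{lem:disk}, every $n$-cocycle on $D^{m,k}$ is a
    coboundary, and $D^{m,k}_{n-1}=0$. So $Z^n(D^{m,k})=0$, which by
    \eqref{eq:kernels} is the condition in Definition \ref{def:gpd}.

    (2) The isomorphisms of Lemmas \ref{lem:dual} and \ref{lem:sphere} compose
    to
    \begin{equation*}
        H_m(\cV^{n*})\xrightarrow{\ \cong\ }H_n(S^m)^*
        \xrightarrow{\ \cong\ }H_{n-m}(\cV)^*,
        \qquad [f]\mapsto\big([v]\mapsto f(E_m\times v)\big).
    \end{equation*}
    By \eqref{eq:slant} this is the map induced by $\lambda_\cV$. For $m<0$ we
    have $H_m(\cV^{n*})=0$, so non-degeneracy in the remaining degrees says
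    precisely that $H_p(\cV)=0$ for all $p>n$.

    (3) For $p>n$ we have $H_p((\cV^{n*})^{n*})=0$ by (1), so $H_p(\eta)$ is
    bijective if and only if $H_p(\cV)=0$. Now let $0\le p\le n$. At level $n$
    we have $\langle\eta(v),f\rangle=\langle f,v\rangle$, so naturality and
    symmetry of the shuffle product give
    \begin{equation*}
        \lambda_{\cV^{n*}}(\eta(v),f)=(-1)^{p(n-p)}\lambda_\cV(f,v),
        \qquad v\in\cV_p,\ f\in\cV^{n*}_{n-p}.
    \end{equation*}
    Hence, under the isomorphisms
    \begin{equation*}
        H_p\big((\cV^{n*})^{n*}\big)\cong H_{n-p}(\cV^{n*})^*
        \cong H_p(\cV)^{**}
    \end{equation*}
    given by (2), the map $H_p(\eta)$ is up to sign the canonical map from
    $H_p(\cV)$ to its double dual. This is bijective if and only if $H_p(\cV)$
    is finite-dimensional.
\end{proof}

\begin{example}[The top degree]
    Let $n\ge1$. The disk $D^n$ starts with $\cV_{n-1}$ in degree $n-1$. As it
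    is contractible, $g\mapsto g\partial$ is an isomorphism
    \begin{equation*}
        (\cV_{n-1})^*\cong Z^n(D^n)=N(\cV^{n*})_n.
    \end{equation*}
    For $n=1$ and $n=2$ this gives $\cV_0^*$ and
    $\cV_1^*\cong\cV_0^*\oplus(\ker d_0)^*$, in agreement with the computations
    in \cite[\S5]{RZ}.
\end{example}

\section{Internal homs with an arbitrary target}\label{sec:hom}

We finally replace $B^n\KK$ with any simplicial vector space $\cW$, and recover
\cite[Thms.~3.15, 3.19]{RZ}. Here we use two more classical facts. The first is
that $N$ is fully faithful \cite[Thm.~8.4.1]{Weibel}. Thus, as in
\eqref{eq:kernels}, inside $\IHom(\cV,\cW)_m$ we have
\begin{equation}\label{eq:kernels-hom}
    \bigcap_{i\ne k}\ker d_i=\Ch\big(D^{m,k},N(\cW)\big),
\end{equation}
where $\Ch$ denotes the space of chain maps. The second is that the
Alexander-Whitney formula
\begin{equation*}
    AW(u\otimes v)=\sum_{i=0}^l u|_{\{0,\dots,i\}}\otimes v|_{\{i,\dots,l\}},
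    \qquad u\in\cU_l,\ v\in\cV_l,
\end{equation*}
defines a natural chain map $N(\cU\otimes\cV)\to N(\cU)\otimes N(\cV)$ with
$AW\circ EZ=\id$, where $EZ(u\otimes v)=u\times v$
\cite[Tags 00S0, 00S9]{Kerodon}. (The only term of $AW(u\times v)$ that
survives normalization comes from the path of area zero, cut at $(p,0)$.) We do
not use the substantial half of the Eilenberg-Zilber theorem, namely
$EZ\circ AW\sim\id$.

For chain complexes $A$ and $B$, the complex $\IHom_{\ge0}(A,B)$ consists of
the chain maps $A\to B$ in degree $0$, and of all linear maps of degree $m$ in
each degree $m>0$. Its differential is $g\mapsto\partial g-(-1)^mg\partial$.

\begin{theorem}\label{thm:hom}
    Let $\cV$ and $\cW$ be simplicial vector spaces.
    \begin{enumerate}
        \item If $\cW$ is a $\VS$ $n$-groupoid, then so is $\IHom(\cV,\cW)$.
        \item There are chain maps
        \begin{equation*}
            EZ^H:N(\IHom(\cV,\cW))\rightleftarrows
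            \IHom_{\ge0}(N(\cV),N(\cW)):AW^H
        \end{equation*}
        with $EZ^H\circ AW^H=\id$ and $AW^H\circ EZ^H\sim\id$. The maps and the
        homotopy are natural in $\cV$ and $\cW$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    (1) Let $m>n$ and let $f:D^{m,k}\to N(\cW)$ be a chain map. The contraction
    $h$ of Lemma \ref{lem:disk} takes values in degrees at least $m$, where
    $N(\cW)$ vanishes. So $fh=0$ and $f=\partial fh+fh\partial=0$. Now apply
    \eqref{eq:kernels-hom}.

    (2) Let $P^m$ be the disk $D^m$ with constant coefficients $\KK$. It has a
    basis consisting of $E_m$ and, if $m\ge1$, of
    $\partial E_m=(-1)^mE_{m-1}$. We have
    \begin{align*}
        \Ch\big(D^m,N(\cW)\big)&=N(\IHom(\cV,\cW))_m,\\
        \Ch\big(P^m\otimes N(\cV),N(\cW)\big)
        &\cong\IHom_{\ge0}(N(\cV),N(\cW))_m,
    \end{align*}
    the first by \eqref{eq:kernels-hom} and the second by
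    $g\mapsto g(E_m\otimes-)$. In both cases the differential is $(-1)^m$ times
    restriction along $[m-1]\subset[m]$. By naturality, $EZ$ and $AW$ descend
    to maps $P^m\otimes N(\cV)\rightleftarrows D^m$ compatible with these
    inclusions. Precomposition with them defines the chain maps $EZ^H$ and
    $AW^H$, and $AW\circ EZ=\id$ gives $EZ^H\circ AW^H=\id$.

    The map $\id-AW^H\circ EZ^H$ is precomposition with the idempotent
    $e=\id-EZ\circ AW$. It is therefore the projection onto the direct summand
    $\Ch(eD^\bullet,N(\cW))$, and it remains to contract this summand
    naturally. By naturality $e$ acts on the whole sequence \eqref{eq:ses}. Its
    image
    \begin{equation*}
        0\to eS^{m-1}\to eD^m\to eS^m\to0
    \end{equation*}
    is a direct summand of \eqref{eq:ses}. Hence it is exact, it has a natural
    degreewise retraction $r:eD^m\to eS^{m-1}$, and $eD^m$ has a natural
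    contraction. If $eS^{m-1}$ has a natural contraction $c$, then
    $\partial cr+cr\partial$ is both a retraction and a chain map. This gives a
    natural isomorphism of complexes
    \begin{equation}\label{eq:split}
        eD^m\cong eS^{m-1}\oplus eS^m,
    \end{equation}
    and $eS^m$ inherits a natural contraction from $eD^m$. Since $EZ$ is the
    identity for $m=0$, we have $eS^0=0$, so \eqref{eq:split} holds for all
    $m\ge1$ by induction.

    Put $X_m=\Ch(eS^m,N(\cW))$, so that $X_0=0$. By \eqref{eq:split}, our
    summand is zero in degree $0$ and is $X_{m-1}\oplus X_m$ in degree $m\ge1$,
    with differential $(x,y)\mapsto(-1)^m(0,x)$. It is contracted by
    $(x,y)\mapsto(-1)^{m+1}(y,0)$.
\end{proof}

\begin{remark}
    The proof of (1) in \cite[Thm.~3.19]{RZ} reduces to simplicial sets by
    writing $\cV$ as $\KK[\cK]$. This is not always possible: $B^1\KK$ is
    non-zero, but its level $0$ vanishes. The argument above needs no such
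    presentation.
\end{remark}

\end{document}
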